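\documentclass{amsart}
\title[Jorge-Meeks type maximal surfaces]{%
   A short proof of the embeddedness of extended
   Jorge-Meeks type maximal surfaces
   in Lorentz-Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\imag}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{abstract}
 For each $n\ge 2$, the Jorge-Meeks $n$-noid has a maximal counterpart
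 $f_n$ in Lorentz-Minkowski 3-space $\R^3_1$.
 Fujimori, Kawakami, Kokubu, Rossman, Umehara and Yamada proved that
 $f_n$ extends analytically to a properly embedded zero mean curvature
 surface $\tilde f_n$ of mixed type.
 We give a short proof of their theorem.
 We parametrize $\tilde f_n$ by a convex polygon, and show that along
 each segment in the polygon, the derivative of a suitable linear
 function of $\tilde f_n$ is a sum of squares.
\end{abstract}
\maketitle

\section*{Introduction}

A space-like maximal surface in Lorentz-Minkowski 3-space $\R^3_1$
can be continued across a non-degenerate fold singularity as a time-like
surface of zero mean curvature (cf.\ \cite{G}, \cite{Kl}).
In some cases the resulting surface of mixed type is embedded.
Kobayashi's entire graphs \cite{K} and the triply periodic surfaces of
\cite{FRUYY} are of this kind.
Fujimori, Kawakami, Kokubu, Rossman, Umehara and Yamada \cite{FKKRUY1}
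added to these the maximal counterparts $f_n$ $(n\ge 2)$ of the
Jorge-Meeks minimal surfaces \cite{JM}, by proving that the analytic
extension $\tilde f_n$ of $f_n$ is a proper embedding.

Their proof for $n\ge3$ has three parts.
Properness comes from a case analysis at the boundary of a fundamental
domain, and immersedness from expressing two Jacobians by Chebyshev
polynomials.
For injectivity, the longest part, the surface is cut by horizontal
planes, and the arcs of each slice are confined to disjoint wedges.
The sequel \cite{FKKRUY2} places $f_n$ in the larger family of
Kobayashi surfaces and finds many entire graphs in that family;
for the embeddedness of $\tilde f_n$, which is not such a graph when
$n\ge 3$, it refers to \cite{FKKRUY1}.

The purpose of this paper is to give a short proof which treats all
$n\ge2$ at once.
We pass from the conformal disk to the Beltrami-Klein disk.
The domain of $\tilde f_n$ then becomes the regular $n$-gon
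circumscribed about the unit circle (a strip if $n=2$), and
$\tilde f_n$ becomes a sum of $n$ elementary terms, one for each side.
Properness is read off from this expression.
Immersedness and injectivity both follow from the single identity
\eqref{eq:key}.

The domain of $\tilde f_n$ and the use of partial fractions to integrate
the Weierstrass data are due to \cite{FKKRUY1}, although no result of
that paper is assumed here.
Proving injectivity on a convex domain by monotonicity along segments
is a classical device (cf.\ \cite{GN}).
What we add is the expression \eqref{eq:Phi} and the identity
\eqref{eq:key}.

\section{Preliminaries}\label{sec:prelim}

Let $(t,x,y)$ be the coordinates of $\R^3_1$, whose metric is
$\inner{\ }{\ }=-dt^2+dx^2+dy^2$.
Throughout, $n\ge 2$ is an integer, $\imag=\sqrt{-1}$ and
$\zeta:=e^{2\pi\imag/n}$.
The index $j$ runs over $0,1,\dots,n-1$, so that $\sum_j\zeta^j=0$.

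\begin{definition}[cf.\ \cite{UY}, \cite{FKKRUY1}]\label{def:fn}
 The \emph{Jorge-Meeks type maximal surface} is the map
 \[
   f_n:=\Re\int_0^z\bigl(-2g,\,1+g^2,\,\imag(1-g^2)\bigr)\omega,
   \qquad
   g:=z^{n-1},\quad \omega:=\frac{\imag\,dz}{(z^n-1)^2},
 \]
 on $M_n:=(\C\cup\{\infty\})\setminus\{1,\zeta,\dots,\zeta^{n-1}\}$.
\end{definition}

The map $f_n$ is harmonic, and its first fundamental form is
$(1-|g|^2)^2|\omega|^2$.
That it is single-valued will be seen in Proposition~\ref{prop:formula}.

It is convenient to identify $\R^3_1$ with $\R\times\C$ by
\[
   (t,x,y)\longmapsto (t,w),\qquad w:=-(y+\imag x).
\]
Definition \ref{def:fn} then reads
\begin{equation}\label{eq:fI}
   f_n=\bigl(2\Im I_{n-1},\ I_0-\overline{I_{2n-2}}\bigr),
   \qquad
   I_k:=\int_0^z\frac{z^k\,dz}{(z^n-1)^2},
\end{equation}
where the three integrals are taken along the same path.

\section{Analytic extension of $f_n$}\label{sec:ext}

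We define real affine functions of $q\in\C$ by
\[
   \ell_j(q):=1-\Re(\zeta^{-j}q),\qquad m_j(q):=\Im(\zeta^{-j}q),
\]
and consider the convex open set
\[
   P_n:=\{q\in\C\,;\, \ell_j(q)>0 \text{ for all } j\}.
\]
This is the polygon (or strip) whose sides touch the unit circle at the
points $\zeta^j$.
On it we define a real analytic map $\Phi=(T,W)\colon P_n\to\R\times\C$ by
\begin{equation}\label{eq:Phi}
   T:=\frac1{n^2}\sum_j\frac{m_j}{\ell_j},\qquad
   W:=\frac1{n^2}\sum_j\zeta^j
       \left(\imag\,\frac{m_j}{\ell_j}-(n-1)\log\ell_j\right).
\end{equation}

\begin{proposition}\label{prop:formula}
 Set $\mu(z):=2z/(1+|z|^2)$ and $\mu(\infty):=0$.
 Then $\mu(M_n)\subset P_n$ and $f_n=\Phi\circ\mu$ on $M_n$.
\end{proposition}

\begin{proof}
 By continuity, we may assume $z\ne\infty$. We write $z_j:=\zeta^{-j}z$.
 At $q=\mu(z)$ we have
 \begin{equation}\label{eq:lm}
    \ell_j=\frac{|1-z_j|^2}{1+|z|^2}>0,\qquad
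    \frac{m_j}{\ell_j}=\frac{2\Im z_j}{|1-z_j|^2}
       =2\Im\frac{z_j}{1-z_j},
 \end{equation}
 and in particular $\mu(z)\in P_n$.
 For $0\le k\le 2n-2$, the expansion at $s=1$
 \[
    \frac{s^k}{(s^n-1)^2}
     =\frac1{n^2}\left(\frac1{(s-1)^2}+\frac{k-n+1}{s-1}\right)+O(1),
 \]
 applied with $s=z_j$, gives the principal part of $z^k/(z^n-1)^2$ at
 $\zeta^j$. Since this rational function vanishes at $\infty$, it is the
 sum of its principal parts:
 \[
    \frac{z^k}{(z^n-1)^2}
     =\frac1{n^2}\sum_j\zeta^{jk}
       \left(\frac1{(z_j-1)^2}+\frac{k-n+1}{z_j-1}\right).
 \]
 Integrating with $dz=\zeta^j dz_j$, we get
 \[
    I_k=\frac1{n^2}\sum_j\zeta^{j(k+1)}
       \left(\frac{z_j}{1-z_j}+(k-n+1)\log(1-z_j)\right),
 \]
 where the logarithms are continued along the path of integration.
 By \eqref{eq:lm}, it follows that $2\Im I_{n-1}=T\circ\mu$ and
 \[
    I_0-\overline{I_{2n-2}}
     =\frac1{n^2}\sum_j\zeta^j
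       \left(2\imag\Im\frac{z_j}{1-z_j}-(n-1)\log|1-z_j|^2\right)
     =W\circ\mu .
 \]
 In the last equality, the terms $\zeta^j\log(1+|z|^2)$ add up to zero.
 Now \eqref{eq:fI} gives the assertion.
\end{proof}

We check that $\Phi$ is the extension considered in \cite{FKKRUY1}.
The domain used there is
\[
  \Omega_n:=\left\{(u,\theta)\in\R\times\R/2\pi\Z\,;\,
      u>\max_j\cos\left(\theta-\frac{2\pi j}{n}\right)\right\}
      \cup\{p_\infty\}.
\]
The disk $D:=\{|z|<1\}$ is placed in $\Omega_n$ by
\[
   \iota(re^{\imag\theta}):=\left(\frac{r+r^{-1}}2,\theta\right),\qquad
   \iota(0):=p_\infty,
\]
and $\iota^{-1}$ serves as the chart at $p_\infty$.
The \emph{analytic extension} of $f_n$ is the real analytic map
$\tilde f_n\colon\Omega_n\to\R^3_1$ such that
$\tilde f_n\circ\iota=f_n$ on $D$.

\begin{corollary}\label{cor:ext}
 The map $\kappa(u,\theta):=e^{\imag\theta}/u$, $\kappa(p_\infty):=0$, is
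 a real analytic diffeomorphism of $\Omega_n$ onto $P_n$.
 The analytic extension exists, is unique, and is given by
 $\tilde f_n=\Phi\circ\kappa$. Its image contains $f_n(M_n)$.
\end{corollary}

\begin{proof}
 We have $u>\cos(\pi/n)\ge0$ on $\Omega_n\setminus\{p_\infty\}$, and
 $\ell_j(e^{\imag\theta}/u)=1-u^{-1}\cos(\theta-2\pi j/n)$.
 So $\kappa$ is a real analytic diffeomorphism of
 $\Omega_n\setminus\{p_\infty\}$ onto $P_n\setminus\{0\}$.
 In the chart at $p_\infty$, it is the map $\kappa\circ\iota=\mu|_D$,
 which has the real analytic inverse $q\mapsto q/(1+\sqrt{1-|q|^2})$.
 This proves the first assertion.
 The others follow from Proposition \ref{prop:formula} and the
 connectedness of $P_n$.
\end{proof}

From now on, we identify $\Omega_n$ with $P_n$ and $\tilde f_n$ with $\Phi$.
Taking the Euclidean inner product of $W$ with a vector $v\in\C$, we
obtain from \eqref{eq:Phi} that
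\begin{equation}\label{eq:pair}
   n^2\Re(\bar vW)=\sum_j\left(
      \Im(\zeta^{-j}v)\,\frac{m_j}{\ell_j}
      -(n-1)\Re(\zeta^{-j}v)\log\ell_j\right).
\end{equation}

\section{Properness of $\tilde f_n$}\label{sec:proper}

\begin{proposition}\label{prop:proper}
 The map $W\colon P_n\to\C$ is proper. In particular, so is $\tilde f_n$.
\end{proposition}

\begin{proof}
 Evaluating \eqref{eq:pair} at $q\in P_n$ with $v=q$, we have
 \begin{equation}\label{eq:radial}
   \sum_j\left(\frac{m_j^2}{\ell_j}+(n-1)(\ell_j-1)\log\ell_j\right)
    =n^2\Re\bigl(\bar qW(q)\bigr)\le n^2|q|\,|W(q)|.
 \end{equation}
 Since $\sum_j\ell_j=n$, each $\ell_j$ lies in $(0,n)$.
 Hence $m_j^2/\ell_j\ge m_j^2/n$ and, by the mean value theorem,
 $(\ell_j-1)\log\ell_j\ge(\ell_j-1)^2/n$.
 As $m_j^2+(\ell_j-1)^2=|q|^2$, the left-hand side of \eqref{eq:radial}
 is at least $|q|^2$.

 Suppose that $|W(q)|\le R$. Then $|q|\le n^2R$, and \eqref{eq:radial}
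 yields $(\ell_j-1)\log\ell_j\le n^4R^2$ for each $j$.
 Thus $\ell_j(q)\ge\varepsilon$ for some $\varepsilon>0$ depending only
 on $n$ and $R$.
 These bounds confine $q$ to a compact subset of $P_n$.
\end{proof}

\section{Immersedness of $\tilde f_n$}\label{sec:imm}

For $q,v\in\C$, we define a real linear function on $\R^3_1=\R\times\C$ by
\[
   L_{q,v}(t,w):=\Re(\bar vw)-\Im(\bar qv)\,t .
\]

\begin{lemma}\label{lem:key}
 Let $q\in P_n$ and $v\in\C\setminus\{0\}$, and let a dot denote the
 derivative at $q$ in the direction $v$. Then
 \begin{equation}\label{eq:key}
   n^2L_{q,v}(\dot\Phi)=\sum_j\left(
      \frac{(\dot m_j\ell_j-m_j\dot\ell_j)^2}{\ell_j^2}
      +(n-1)\frac{\dot\ell_j^{\,2}}{\ell_j}\right)>0.
 \end{equation}
\end{lemma}

\begin{proof}
 We set $q_j:=\zeta^{-j}q$ and $v_j:=\zeta^{-j}v$, so that
 $\dot\ell_j=-\Re v_j$ and $\dot m_j=\Im v_j$.
 The number $c:=\Im(\bar qv)$ equals $\Im(\bar q_jv_j)$ for every $j$, and
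 therefore
 \begin{equation}\label{eq:c}
    \dot m_j\ell_j-m_j\dot\ell_j
     =\Im v_j-\Re q_j\Im v_j+\Im q_j\Re v_j=\dot m_j-c .
 \end{equation}
 Differentiating \eqref{eq:pair} with $v$ fixed, and subtracting
 $c\,n^2\dot T$, we get
 \[
    n^2L_{q,v}(\dot\Phi)=\sum_j\left(
       (\dot m_j-c)\,\frac{\dot m_j\ell_j-m_j\dot\ell_j}{\ell_j^2}
       +(n-1)\frac{\dot\ell_j^{\,2}}{\ell_j}\right).
 \]
 By \eqref{eq:c}, this is the equality in \eqref{eq:key}.
 All terms of the sum are non-negative.
 If the term with $j=0$ were zero, then $\dot\ell_0=0$ and
 $\dot m_0\ell_0=0$, that is, $v=0$.
\end{proof}

\begin{proposition}\label{prop:imm}
 The map $\tilde f_n$ is an immersion.
\end{proposition}

\begin{proof}
 If $v\ne0$, then $d\Phi_q(v)\ne0$ by Lemma \ref{lem:key}.
\end{proof}

\section{Embeddedness of $\tilde f_n$}\label{sec:emb}

\begin{theorem}[cf.\ \cite{FKKRUY1}]\label{thm:main}
 The analytic extension $\tilde f_n\colon\Omega_n\to\R^3_1$ of the
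 Jorge-Meeks type maximal surface is a proper embedding for every $n\ge2$.
\end{theorem}

\begin{proof}
 By Propositions \ref{prop:proper} and \ref{prop:imm}, only the
 injectivity of $\Phi$ remains to be shown.
 Let $q$ and $q+v$ be distinct points of $P_n$.
 The segment $q+sv$ $(0\le s\le1)$ lies in $P_n$ by convexity, and
 $L_{q+sv,v}=L_{q,v}$ because $\Im(\bar vv)=0$.
 So Lemma \ref{lem:key} gives
 \[
    L_{q,v}\bigl(\Phi(q+v)-\Phi(q)\bigr)
     =\int_0^1L_{q+sv,v}\bigl(d\Phi_{q+sv}(v)\bigr)\,ds>0 .
 \]
 Hence $\Phi(q+v)\ne\Phi(q)$.
\end{proof}

\begin{remark*}
 The logarithmic part of $W$ is a positive multiple of the gradient of
 the convex function $\sum_j\ell_j\log\ell_j$, familiar as Guillemin's
 potential of a polytope \cite{Gui}. This accounts for the second square
 in \eqref{eq:key}. The rational part of $W$ does not contribute a square
 by itself. The square is completed by the height function $T$, and this
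 is possible because $c$ in \eqref{eq:c} is independent of $j$.
\end{remark*}

\appendix
\section{Causal type and mean curvature of $\tilde f_n$}

For completeness, we verify that the embedded surface in Theorem
\ref{thm:main} is a zero mean curvature surface of mixed type.

\begin{proposition}
 The embedding $\tilde f_n$ is space-like where $|q|<1$, light-like where
 $|q|=1$, and time-like where $|q|>1$.
 Its mean curvature vanishes wherever $|q|\ne1$.
\end{proposition}

\begin{proof}
 The part $|q|<1$ is a reparametrization of the space-like maximal surface
 $f_n|_D$. Away from $p_\infty$ we use the coordinates $(u,\theta)$, where
 $u=1/|q|$, and write $f=\tilde f_n$.
 For $u=\cosh\sigma>1$, the map $f$ is conformal and harmonic in
 $(\sigma,\theta)$, since $z=e^{-\sigma+\imag\theta}$.
 This means that
 \[
    \inner{df}{df}=\lambda\bigl(du^2+(u^2-1)\,d\theta^2\bigr),\qquad
    (u^2-1)f_{uu}+f_{\theta\theta}=-uf_u,
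 \]
 where $\lambda:=\inner{f_u}{f_u}$.
 By real analyticity, both identities hold on the connected set
 $\Omega_n\setminus\{p_\infty\}$.
 The function $\lambda$ has no zeros, because $f$ is an immersion and the
 metric of $\R^3_1$ does not vanish identically on any plane.
 Being positive for $u>1$, it is positive everywhere, and the first
 identity gives the causal type.
 For $u\ne1$, the mean curvature vector is a multiple of the normal part
 of $(u^2-1)f_{uu}+f_{\theta\theta}$, which is zero by the second identity.
\end{proof}

\end{document}
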